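\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\Ot}{\widetilde{O}_k}
\newcommand{\half}{\lfloor k/2\rfloor}
\DeclareMathOperator{\trim}{trim}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\inn}{in}

\title{Fault-Tolerant Flow Families of Near-Optimal Size\\ for Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
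Let $G$ be an unweighted directed graph with $n$ vertices and $(s,t)$-max-flow $\lambda$. A \emph{$k$-fault-tolerant flow family} is a collection of flows that contains a maximum flow of $G-F$ for every set $F$ of at most $k$ edges. Ahi, Choudhary, Pande, Pushpraj and Saggi introduced this notion. They showed that $2\lambda+1$ flows suffice for $k=1$ and that $\Omega(n)$ flows can be necessary for $k=2$. We determine the worst-case size for every fixed $k$, up to polylogarithmic factors.

\medskip\noindent
\emph{1. Upper Bound:} Every graph has a $k$-fault-tolerant flow family of size $\Ot(\lambda^k n^{\half})$. Earlier results give $O_k(\lambda^kn^{k-1})$. In particular, $\Ot(n^{\half})$ precomputed paths contain a surviving $(s,t)$-path whenever one exists, and a near-linear number of paths handles three failures.

\medskip\noindent
\emph{2. Lower Bound:} For every $k$ and every $\lambda\ge1$, some multigraphs require $\Omega_k(\lambda^kn^{\half})$ flows.

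\medskip\noindent
\emph{3. Structure of Fault-Tolerant Subgraphs:} If every edge of a graph lies in a minimal $(s,t)$-cut of bounded size, then the graph has bounded directed cutwidth. We derive this from a short proof that such cuts are covered by a bounded number of lattices.
\end{abstract}

\section{Introduction}

Maximum flow is a basic measure of what a network can carry, and much recent work asks how it responds to edge failures. Sensitivity oracles report the new flow value or a new minimum cut, and they are now known for any number of failures~\cite{BBP22,ACPPS25,CKS26}. Fault-tolerant preservers retain a sparse subgraph in which a new maximum flow can be found~\cite{BCR16,BCDW24}. A more demanding goal is to prepare the flows themselves in advance, so that recovering from a failure only means switching to one of them.

Ahi et al.~\cite{ACPPS25} showed that this is cheap for one failure: $2\lambda+1$ flows are enough, however large the graph. They built their single- and dual-failure oracles on this family. They also showed that two failures can force $\Omega(n)$ flows, already for $\lambda=1$. This leaves the size of such families undetermined beyond one failure.

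\begin{question}\label{q:main}
How many $(s,t)$-flows of a directed graph $G$ are needed so that, for every set $F$ of at most $k$ edges, one of them is a maximum flow of $G-F$?
\end{question}

Known results give the following upper bound. Pass to a preserver with $O(2^k\lambda n)$ edges~\cite{BCDW24}, enumerate $k-1$ of the failures, and apply the single-failure theorem to the last one. This uses $O_k(\lambda^kn^{k-1})$ flows, so every failure after the first costs a factor of $n$.

\subsection{Our Contributions}

\paragraph{Flow Families for $k$ Failures}
We answer Question~\ref{q:main} by showing that a factor of $n$ is needed only for every second failure. Throughout, $k$ is fixed and $\Ot$ hides a factor $O_k(1)\cdot(\log n)^{O_k(1)}$.

\begin{theorem}\label{thm:upper}
Every directed multigraph with $n$ vertices and $(s,t)$-max-flow $\lambda\ge1$ has a $k$-fault-tolerant flow family of size $\Ot(\lambda^kn^{\half})$.
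\end{theorem}

Both exponents are optimal, simultaneously and for every value of $\lambda$.

\begin{theorem}\label{thm:lower}
For all $k,\lambda\ge1$ and $n\ge 3k$, there is an acyclic directed multigraph with $n$ vertices and $(s,t)$-max-flow $\lambda$ in which every $k$-fault-tolerant flow family has size $\Omega_k(\lambda^kn^{\half})$.
\end{theorem}

Thus a restored flow can be named with $\half\log n+k\log\lambda+O_k(\log\log n)$ bits. For constant $\lambda$, this is about half of what it takes to name the failed edges. Table~\ref{tab:results} compares the bounds. The gap that remains is polylogarithmic in $n$, although its exponent grows very quickly with $k$.

\begin{table}[!ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Failures}&\textbf{Upper bound}&\textbf{Lower bound}&\textbf{Reference}\\\hline
$1$&$2\lambda+1$&$2\lambda+1$&\cite{ACPPS25}\\
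$k\ge2$&$O_k(\lambda^kn^{k-1})$&$\Omega(n)$&from \cite{ACPPS25,BCDW24}\\
any $k$&$\Ot(\lambda^kn^{\half})$&$\Omega_k(\lambda^kn^{\half})$&Theorems \ref{thm:upper} and \ref{thm:lower}\\\hline
\end{tabular}
\caption{Worst-case size of $k$-fault-tolerant flow families.}
\label{tab:results}
\end{table}

\paragraph{Backup Paths}
The improvement is already present for reachability. Attach a new source to $s$ by one edge and take a path from each nonzero flow of Theorem~\ref{thm:upper}. The case $\lambda=1$ of Theorem~\ref{thm:lower} gives the matching bound.

\begin{corollary}
Every directed graph has $\Ot(n^{\half})$ paths from $s$ to $t$ such that every set of at most $k$ edges that is not an $(s,t)$-cut misses one of them. Some graphs need $\Omega_k(n^{\half})$ paths.
\end{corollary}

\paragraph{Structure of Fault-Tolerant Subgraphs}
The upper bound rests on a layout theorem, which applies in particular to minimal fault-tolerant preservers of a bounded flow. In an ordering of the vertices, an edge is \emph{forward} if its tail precedes its head, and \emph{backward} otherwise.

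\begin{theorem}\label{thm:order}
For every $L$ there is a number $w(L)$ with the following property. If every edge of a directed graph lies in a minimal $(s,t)$-cut of size at most $L$, then all in-degrees are at most $w(L)$, and the vertices can be ordered so that at most $w(L)$ edges leave any prefix of the order.
\end{theorem}

\subsection{Other Related Works}

Replacement path coverings~\cite{WY13,KP21,BCCS26} are families of subgraphs, one of which avoids the failures and contains a given shortest replacement path. They only cover paths with a bounded number of edges, and their size depends on that bound. Our paths have unrestricted length but need not be shortest.

The closest structural result is the directed flow-augmentation theorem of Kim, Kratsch, Pilipczuk and Wahlstr\"om~\cite{KKPW22}, which also underlies the oracles of~\cite{ACPPS25,ASW26}. Its deterministic form gives $2^{O(L^4\log L)}(\log n)^{O(L^3)}$ augmentations of a graph such that each minimal cut of size at most $L$ is a minimum cut in one of them. Our Theorem~\ref{thm:lattices} is a statement of the same kind. Its dependence on $L$ is much worse, but its bound does not involve $n$, which is what Theorem~\ref{thm:order} needs. Its proof uses the idea of extremal cuts from the theory of important separators~\cite{Marx06}, and the correspondence between minimum cuts and closed sets~\cite{PQ80}. Theorem~\ref{thm:order} is in the spirit of treewidth reduction for undirected graphs~\cite{MOR13}.

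\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} outlines the argument. Section~\ref{sec:structure} proves Theorem~\ref{thm:order}, and Section~\ref{sec:family} proves Theorem~\ref{thm:upper}. Open problems appear in Section~\ref{sec:open}. Two preliminary lemmas are proved in Appendix~\ref{app:proofs}, and the lower bound in Appendix~\ref{app:lower}.

\section{Preliminaries}
\label{sec:prelim}

Graphs are directed, have unit capacities, and may have parallel edges but no loops. A \emph{flow} is a set of edges satisfying conservation at every vertex other than $s$ and $t$. We write $\lambda(D)$ for the maximum flow value of a graph $D$. An edge is \emph{critical} if every maximum flow uses it. A \emph{cut} is a set of edges meeting every $(s,t)$-path.

A \emph{side} is a vertex set that contains $s$ but not $t$. Let $\delta(X)$ be the set of edges leaving $X$, and let $d(X)=|\delta(X)|$. We use submodularity,
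\[
d(X)+d(Y)\ \ge\ d(X\cap Y)+d(X\cup Y),
\]
where equality holds exactly when no edge joins $X\setminus Y$ and $Y\setminus X$ in either direction. A side $X$ is \emph{minimum} if $d(X)=\lambda(D)$. Minimum sides are closed under union and intersection. A maximum flow uses every edge leaving a minimum side and no edge entering it. Every critical edge leaves some minimum side.

\begin{definition}[Reduced side]
A side $S$ is \emph{reduced} if every vertex of $S$ is reachable from $s$ inside $S$, and the head of every edge of $\delta(S)$ reaches $t$ outside $S$.
\end{definition}

For a side $X$, let $T(X)$ be the set of vertices with a path to $t$ that avoids $X$. Let $\trim X$ be the set of vertices with a path from $s$ that avoids $T(X)$.

\begin{lemma}\label{lem:trim}
The minimal cuts are exactly the sets $\delta(S)$ with $S$ reduced. For every side $X$, the set $\trim X$ is a reduced side and $\delta(\trim X)\subseteq\delta(X)$. The map $\trim$ preserves inclusion and fixes every reduced side.
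\end{lemma}

\begin{definition}[Cut lattice]
A \emph{cut lattice of order $\ell$} is a nonempty family $\cL$ of sides, closed under union and intersection, such that $d(X)=\ell$ for all $X\in\cL$.
\end{definition}

\begin{lemma}\label{lem:tracks}
A cut lattice $\cL$ of order $\ell$ has $\ell$ disjoint sequences of edges, called \emph{tracks}, with the following properties.
\begin{enumerate}
\item For $X\in\cL$, the set $\delta(X)$ consists of one edge $\sigma(X)$ from each track $\sigma$.
\item Edges of $\sigma$ before $\sigma(X)$ have both ends in $X$, and edges after it have both ends outside $X$.
\item The edges of a track have distinct heads.
\end{enumerate}
Hence $\sigma(X\cap Y)$ is the earlier, and $\sigma(X\cup Y)$ the later, of $\sigma(X)$ and $\sigma(Y)$.
\end{lemma}

We fix one choice of tracks for each lattice. The only outside result we need, apart from classical flow theory, is the single-failure theorem.

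\begin{theorem}[{\cite[Theorem 1.1]{ACPPS25}}]\label{thm:single}
Every directed multigraph $D$ has $2\lambda(D)+1$ flows among which, for each edge $e$, is a maximum flow of $D-e$.
\end{theorem}

\section{Technical Overview}
\label{sec:overview}

\subsection{Why Failures Come in Pairs}
Consider two parallel paths with many edges from the first to the second. One failure on each path can leave exactly one of these edges usable. The two failures thus force a choice among $n$ options, and $\half$ copies of this graph in series give the lower bound. Here \emph{either} failure alone reveals which edge is needed. The upper bound shows that every expensive choice has this property.

\subsection{From Flows to Rungs}
At a cost of $O_k(\lambda^k)$ we may assume that $\lambda\le k$. We then pass to a minimal preserver, order it by Theorem~\ref{thm:order}, and cut the order into \emph{zones} with one failure each. Only $O_k(1)$ forward edges join different zones. There may be many backward edges between zones, which we call \emph{rungs}, but conservation allows a flow to use only $O_k(1)$ of them. Once the edges used between zones are known, each zone is a single-failure problem. It therefore remains to count choices of zones and rungs.

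\subsection{Pinning the Rungs}
We delete rungs at random until those that remain in use are critical. The small cuts that certify this are merged into one cut of an auxiliary graph, and this cut lies in one of boundedly many lattices. Within a lattice, each rung turns out to be a monotone function of one failure to its left, and also of one failure to its right. Monotonicity lets us recover all the rungs from a few of them, whose pairs of failures form a matching. Finally, we show that at each scale of the order, the choice of zones and the choice of rungs are charged to disjoint groups of at least two failures.

\section{Structural Properties of Small Minimal Cuts}
\label{sec:structure}

\subsection{Covering by Lattices}

Define $g(0)=1$ and $g(\ell)=\big(1+(\ell-1)g(\ell-1)\big)^2$.

\begin{theorem}\label{thm:lattices}
In every graph, the reduced sides $S$ with $d(S)=\ell$ are covered by at most $g(\ell)$ cut lattices of order $\ell$.
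\end{theorem}

\begin{proof}
We may assume that all in-degrees and out-degrees are at most two. To see this, replace each vertex by a directed cycle with one vertex per incident edge (or by a single vertex, if it has at most one incident edge). Choose the new terminals on the cycles of $s$ and $t$. Replacing a side by the union of its cycles preserves $d$, unions, intersections and being reduced. So a cover of the new graph pulls back to the old one.

We use induction on $\ell$. The sides with $d=0$, if any, form one lattice. Let $\ell\ge1$ and fix a cover for $\ell-1$. For a lattice $\cL$ of that cover, a track $\sigma$ of $\cL$, and $M\in\cL$, put
\[
M^+=M\cup\{\head\sigma(M)\},\qquad M^-=M\setminus\{\tail\sigma(M)\}.
\]
Let $X$ be a side with $d(X)=\ell$. We say that $X$ has \emph{inner type} $\bot$ if $d(Y)\ge\ell$ for all sides $Y\subseteq X$. It has inner type $(\cL,\sigma)$ if, for some $M\in\cL$, we have $M^+\subseteq X$ and $d(Y)\ge\ell$ whenever $M^+\subseteq Y\subseteq X$.

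Dually, $X$ has \emph{outer type} $\bot$ if $d(Y)\ge\ell$ for all sides $Y\supseteq X$. It has outer type $(\cL,\sigma)$ if, for some $J\in\cL$, we have $X\subseteq J^-$ and $d(Y)\ge\ell$ whenever $X\subseteq Y\subseteq J^-$. Reversing all edges, exchanging $s$ and $t$, and complementing sides exchanges the two notions. There are at most $g(\ell)$ pairs of types, so the following two claims prove the theorem.

\medskip\noindent
\emph{Claim 1. Every reduced side $S$ with $d(S)=\ell$ has an inner type and an outer type.}

Suppose $S$ does not have inner type $\bot$. By Lemma~\ref{lem:trim} there is a reduced side $M\subseteq S$ with $d(M)<\ell$; take an inclusion-maximal one. Since $S$ is reduced and $M\ne S$, some edge $e\in\delta(M)$ has its head $v$ in $S$. If $M\cup\{v\}\subseteq Y\subseteq S$, then $\trim Y$ lies between $M$ and $S$ and contains $v$. Maximality gives $d(Y)\ge d(\trim Y)\ge\ell$. The degree bound gives $d(M\cup\{v\})\le d(M)+1$, so $d(M)=\ell-1$. Thus $M$ lies in a lattice of the cover, and the track containing $e$ gives an inner type.

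Suppose $S$ does not have outer type $\bot$. Take an inclusion-minimal reduced side $J\supseteq S$ with $d(J)<\ell$. Since $\delta(S)$ is a minimal cut, some edge of $\delta(J)$ is not in $\delta(S)$, and its tail $u$ lies outside $S$. If $S\subseteq Y\subseteq J\setminus\{u\}$, then $u\in T(Y)$. So $\trim Y$ lies between $S$ and $J$ and omits $u$, and minimality gives $d(Y)\ge\ell$. As before $d(J)=\ell-1$, and we obtain an outer type.

\medskip\noindent
\emph{Claim 2. The sides with a given inner type and a given outer type are closed under union and intersection.}

Let $X,X'$ be two such sides, and let $N=X\cap X'$. If the inner type is $(\cL,\sigma)$, with witnesses $M$ and $M'$, put
\[
W=M^+,\quad W'=(M')^+,\quad W_\cap=(M\cap M')^+,\quad W_\cup=(M\cup M')^+ .
\]
If it is $\bot$, let all four sets be $\{s\}$. By Lemma~\ref{lem:tracks}, $W_\cap\subseteq W\cap W'$ and $W_\cup=W\cup W'$. We first show that
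\begin{equation}\label{eq:meet}
d(Y)\ge\ell\qquad\text{whenever }W_\cap\subseteq Y\subseteq N.
\end{equation}
This is immediate for type $\bot$. Otherwise, assume that $\sigma(M)$ is not later than $\sigma(M')$. Every set $Q$ between $M'$ and $X'$ has $d(Q)\ge\ell-1$, because adding $\head\sigma(M')$ to $Q$ raises $d$ by at most one and yields a set between $W'$ and $X'$. Let $Y_0=Y\cap M$. Then $Y_0\cap M'=M\cap M'$, so
\[
d(Y_0)\ \ge\ d(M\cap M')+d(Y_0\cup M')-d(M')\ \ge\ \ell-1.
\]
The set $Y\cup M$ lies between $W$ and $X$. Hence $d(Y)\ge d(Y_0)+d(Y\cup M)-d(M)\ge\ell$, which proves~\eqref{eq:meet}.

In particular $d(N)\ge\ell$, and the dual of~\eqref{eq:meet} gives $d(X\cup X')\ge\ell$. By submodularity both values equal $\ell$, and no edge joins $X\setminus X'$ and $X'\setminus X$. Now~\eqref{eq:meet} says that $N$ has the given inner type. Dually, $X\cup X'$ has the given outer type.

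It remains to show that $X\cup X'$ has the inner type; the outer type of $N$ then follows by duality. Let $W_\cup\subseteq Y\subseteq X\cup X'$. By~\eqref{eq:meet}, $d(Y\cap N)\ge\ell=d(N)$, so submodularity gives $d(Y)\ge d(Y\cup N)$. Put $A=(Y\cup N)\cap X$ and $A'=(Y\cup N)\cap X'$. These contain $W$ and $W'$ respectively, so $d(A),d(A')\ge\ell$. Their intersection is $N$, and no edge joins $A\setminus A'$ and $A'\setminus A$. Therefore $d(Y\cup N)=d(A)+d(A')-d(N)\ge\ell$.
\end{proof}

\subsection{An Ordering with Few Forward Edges}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Take the lattices of Theorem~\ref{thm:lattices} for all $\ell\le L$, and let $w(L)=2\sum_{\ell\le L}\ell\,g(\ell)$. Every edge leaves a member of one of these lattices, and so lies on a track. A track enters each vertex at most once, which bounds the in-degrees.

In each lattice $\cL$ choose a maximal chain $S^1\subset\dots\subset S^p$, and put $S^0=\emptyset$ and $S^{p+1}=V$. Let $\beta_\cL(v)$ be the least $i$ with $v\in S^i$. If an edge $(u,v)$ leaves some $S\in\cL$, then $\beta_\cL(u)\ne\beta_\cL(v)$. Indeed, if both were $i$, then $(S\cup S^{i-1})\cap S^i$ would extend the chain.

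Order the vertices lexicographically by the vectors $(\beta_\cL(v))_\cL$, breaking ties arbitrarily. Suppose $(u,v)$ leaves the prefix that ends at $x$. The vectors of $u$ and $v$ differ; let $\cL$ be the first coordinate where they do. Then $\beta_\cL(u)\le\beta_\cL(x)\le\beta_\cL(v)$, with at least one strict inequality. So the edge lies in $\delta(S^{i-1})\cup\delta(S^i)$ for $i=\beta_\cL(x)$. Each lattice of order $\ell$ therefore accounts for at most $2\ell$ edges leaving the prefix.
\end{proof}

\section{A Family of Fault-Tolerant Flows for $k$ Failures}
\label{sec:family}

The main work is the case of a small flow.

\begin{proposition}\label{prop:small}
If $\lambda(G)\le k$, then $G$ has a $k$-fault-tolerant flow family of size $\Ot(n^{\half})$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper} from Proposition~\ref{prop:small}]
Fix $\lambda$ edge-disjoint $(s,t)$-paths. For a set $J$ of at most $k$ of them, let $Q_J$ be the flow formed by the others. Let $G_J$ be its residual graph, obtained by reversing the edges of $Q_J$. Then $\lambda(G_J)=|J|\le k$. Augment $Q_J$ by each flow in the family that the proposition gives for $G_J$, and do this for each of the at most $(\lambda+1)^k$ sets $J$.

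Given $F$, let $J$ be the set of paths it meets. Then $Q_J$ is a flow of $G-F$ with residual graph $G_J-F$. Augmenting it by a maximum flow of $G_J-F$ gives a maximum flow of $G-F$.
\end{proof}

The rest of this section proves Proposition~\ref{prop:small}.

\subsection{Zones, Ports and Rungs}

Let $H$ be an edge-minimal spanning subgraph of $G$ such that $\lambda(H-F)=\lambda(G-F)$ whenever $|F|\le k$. It suffices to construct a family for $H$.

By minimality, each edge $e$ of $H$ is critical in some $H-F$. So $e$ lies in a minimum cut $C$ of $H-F$. Every minimal cut of $H$ inside $C\cup F$ contains $C$, and has size at most $2k$. Theorem~\ref{thm:order} now shows that $H$ has $O_k(n)$ edges.

Subdivide every edge of $H$, and regard the failure of an edge as the failure of its second half. A failed edge is then determined by its tail. Every edge still lies in a minimal cut of size at most $2k$. Add isolated vertices so that the number $N=O_k(n)$ of vertices is a power of two. Number the vertices $1,\dots,N$ in the order of Theorem~\ref{thm:order}, and put $w=w(2k)$.

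One maximum flow handles $F=\emptyset$. Fix $1\le\kappa\le k$, and consider failure sets $F=\{f_1,\dots,f_\kappa\}$, listed in the order of their tails. A \emph{dyadic interval of level $h$} is one of the $2^h$ equal intervals into which $\{1,\dots,N\}$ divides.

\begin{definition}[Frame]
Let $I_i$ be the largest dyadic interval that contains the tail of $f_i$ and no other tail of $F$. The \emph{frame} of $F$ is $(I_1,\dots,I_\kappa)$. Cutting the order just before each of $I_2,\dots,I_\kappa$ divides the vertices into $\kappa$ \emph{zones}. An edge between different zones is a \emph{port} if it is forward, and a \emph{rung} if it is backward.
\end{definition}

The $i$-th zone contains the tail of $f_i$ and no other tail of $F$. Given the frame, there are at most $|I_i|$ possibilities for $f_i$. There are at most $kw$ ports. The net flow out of a prefix lies between $-k$ and $k$, so a flow uses at most $w+k$ edges entering any prefix. Hence
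\begin{equation}\label{eq:r}
\text{every flow of nonnegative value uses at most } r:=k(w+k)\text{ rungs.}
\end{equation}

We fix a frame until Section~\ref{sec:count}, and consider only failure sets with this frame. Let $H_0$ be $H$ without its rungs.

\subsection{Making the Rungs Critical}

The next lemma uses random thinning, as in isolation arguments~\cite{VV86}.

\begin{lemma}\label{lem:sample}
There are $O_k(\log N)$ chains $\Sigma_0\supseteq\dots\supseteq\Sigma_\tau$ of sets of rungs, with $\tau=O_k(\log^2N)$, such that the following holds. For every $F$ there are a chain, indices $i_1\le\dots\le i_q$, and distinct rungs $e_1,\dots,e_q$, where $q\le r$, such that with
\[
D_a=H_0+\Sigma_{i_a},\qquad K_a=D_a+\{e_1,\dots,e_{a-1}\},
\]
\begin{enumerate}
\item some maximum flow $R$ of $H-F$ uses exactly the rungs $e_1,\dots,e_q$;
\item each $e_a$ belongs to $D_a$ and is critical in $K_a-F$.
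\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=|E(H)|$. Let $\Sigma_0$ consist of all rungs, and obtain $\Sigma_{i+1}$ by dropping each member of $\Sigma_i$ independently with probability $\varepsilon$. With $\tau=\lceil\ln(4m)/\varepsilon\rceil$, the set $\Sigma_\tau$ is empty with probability at least $3/4$.

Fix $F$ and maintain a list of \emph{saved} rungs. At time $i$, the current graph consists of $H_0$, $\Sigma_i$ and the saved rungs, with $F$ removed. Before moving to time $i+1$, append to the list every unsaved rung that is critical in the current graph, and give it the index $i$.

We bound the probability that the flow value drops in one step. Take a maximum flow $R_0$ of the current graph. For each non-critical rung $e$ of $R_0$, take a maximum flow $R_e$ that avoids $e$. By~\eqref{eq:r}, these flows use at most $r+r^2$ rungs in total. If at most one of those rungs is lost, then one of the flows survives, because critical rungs are saved. So the value drops with probability at most $(r+r^2)^2\varepsilon^2$. For a suitable $\varepsilon=\Theta_k(1/\log N)$, the sum over all $\tau$ steps is at most $1/4$.

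With probability at least $1/2$, then, the value never drops and $\Sigma_\tau=\emptyset$. Let $e_1,\dots,e_q$ be the saved list, and let $R$ be a maximum flow of the final graph. The graph in which $e_a$ was found critical is $K_a-F$, and $R$ is a maximum flow of it. So $R$ uses every $e_a$, and $q\le r$. There are at most $m^k$ failure sets, so by a union bound $O(k\log m)$ independent chains serve all of them.
\end{proof}

For each $F$, fix the objects of Lemma~\ref{lem:sample}, and let $j\le k$ be the value of $R$. Note that $D_1\supseteq\dots\supseteq D_q$ and $K_1\supseteq\dots\supseteq K_q\supseteq R$. The graphs $D_a$ come from a polylogarithmic list. The graphs $K_a$ do not, since they depend on the earlier rungs. We remove this dependence next.

\subsection{One Cut for All the Rungs}

If $q=0$, this subsection and the next are vacuous.

\begin{lemma}\label{lem:nested}
There are sides $X_1,\dots,X_q$, any two of which are comparable by inclusion, such that $X_a$ is a minimum side of $K_a-F$ and $e_a$ leaves $X_a$.
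\end{lemma}

\begin{proof}
Suppose $X_1,\dots,X_{a-1}$ have been chosen. They are also minimum sides of $K_a-F$. Let $e_a=(u,v)$, and let $X$ be a minimum side of $K_a-F$ that $e_a$ leaves. Let $X^-$ be the largest earlier side that omits $v$, or $\emptyset$ if there is none. Let $X^+$ be the smallest earlier side that contains $v$, or the whole vertex set if there is none. Since $e_a\in R$ enters no minimum side, $u\in X^+$. Thus $X_a=(X\cup X^-)\cap X^+$ has the required properties.
\end{proof}

Fix a linear order $\preceq$ on $\{1,\dots,q\}$ such that $a\preceq b$ implies $X_a\subseteq X_b$. It need not agree with the numerical order. Define a graph $\bD$ with a new source $s^*$, a new sink $t^*$, and a vertex $(v,a)$ for each vertex $v$ of $H$ and each $a\le q$. Its edges are the following.
\begin{itemize}
\item The edges $s^*\to(s,a)$ and $(t,a)\to t^*$, for all $a$.
\item The edges $(v,a)\to(v,b)$, for all $v$ and all $a\prec b$.
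\item For all $a\preceq b$ and each edge $e=(u,v)$ of $D_{\min(a,b)}$, a \emph{copy} $e^{a,b}$ from $(u,a)$ to $(v,b)$. Here the minimum is numerical.
\end{itemize}
The graph $\bD$ depends only on the frame, the chain, the indices $i_1,\dots,i_q$ and the order $\preceq$.

Let $\bX=\{s^*\}\cup\{(v,a):v\in X_a\}$. Only copies leave $\bX$. If $e^{a,b}$ leaves $\bX$, then $e$ leaves both $X_a$ and $X_b$. Taking $c=\min(a,b)$, it is then one of the at most $2k$ edges of $K_c$ that leave $X_c$, all of which lie in $R\cup F$. So $d(\bX)\le2kr^2$.

Let $\bS=\trim\bX$, with \emph{layers} $S_a=\{v:(v,a)\in\bS\}$. Since $\delta(\bS)\subseteq\delta(\bX)$, only copies of edges of $R\cup F$ leave $\bS$. In particular, each $S_a$ is a side, and $a\preceq b$ implies $S_a\subseteq S_b$.

\begin{lemma}\label{lem:tight}
For every $a$, the rung $e_a$ leaves $S_a$, and no edge of $R$ enters $S_a$.
\end{lemma}

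\begin{proof}
We use induction on $a$. Let $e\in R$ leave $S_a$. If $e\in D_a$, then $e^{a,a}$ leaves $\bS$. Otherwise $e=e_b$ for some $b<a$, and $e$ leaves $S_b$ by induction. Then $e^{b,a}$ leaves $\bS$ if $b\prec a$, and $e^{a,b}$ leaves $\bS$ if $a\prec b$. In every case the copy also leaves $\bX$, so $e$ leaves $X_a$.

Exactly $j$ edges of $R$ leave $X_a$, and the net flow out of $S_a$ is $j$. Hence the same $j$ edges of $R$ leave both sets, and none enters $S_a$.
\end{proof}

By Theorem~\ref{thm:lattices}, $\bS$ lies in one of $O_k(1)$ fixed cut lattices of $\bD$; choose one. Give each track $\sigma$ of this lattice a \emph{label} according to the edge $e$ of which $\sigma(\bS)$ is a copy. The label is the symbol $f_i$ if $e=f_i$, and the symbol $e_a$ if $e=e_a$. Otherwise $e$ is an edge of $R$ that is not a rung, and the label is \emph{ordinary}. The \emph{signature} of $F$ records:
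\begin{itemize}
\item the value $j$ and the set of ports used by $R$;
\item the chain, the indices $i_1,\dots,i_q$, the order $\preceq$ and the lattice;
\item for each track $\sigma$, its label and, writing $\sigma(\bS)=e^{a,b}$, the pair $(a,b)$ and the zones of the two ends of $e$;
\item for each port and each $a$, which ends of the port lie in $S_a$.
\end{itemize}
There are $\Ot(1)$ signatures for the frame.

\subsection{Each Rung is Pinned by Two Failures}

Fix a signature. We call the failure sets with this signature \emph{instances}, and denote them by $A,B,\dots$, with associated sets $\bS_A,\bS_B,\dots$. A \emph{variable} is a symbol $f_i$ or $e_a$ that labels some track. By Lemma~\ref{lem:tight}, each $e_a$ is a variable and labels a track with the pair $(a,a)$. A variable $\varphi$ takes an edge $\varphi(A)$ as its value in each instance. The zones of the ends of this edge do not depend on $A$. Every track labelled $\varphi$ orders the values of $\varphi$ linearly.

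\begin{lemma}\label{lem:consistent}
All tracks with the same label $\varphi$ order its values in the same way.
\end{lemma}

\begin{proof}
Let $x=\varphi(A)$ and $y=\varphi(B)$ be distinct. Suppose that $x$ precedes $y$ on a track with the pair $(a,b)$, while $y$ precedes $x$ on a track with the pair $(a',b')$. By Lemma~\ref{lem:tracks}, $\bS_B$ contains $(\tail x,a)$ but not $(\tail x,a')$. Its layers are nested, so $a'\prec a$. Likewise $\bS_A$ contains $(\tail y,a')$ but not $(\tail y,a)$, so $a\prec a'$. This is a contradiction.
\end{proof}

We may therefore compare values of a variable with $\le$. The next lemma is the core of the proof.

\begin{lemma}\label{lem:pin}
Fix $a$. Let $\Lambda$ be the union of the zones up to and including that of the head of $e_a$. Let $\Phi$ be the set of variables with both ends in $\Lambda$. For every instance $A$, either $e_a(A)$ is the largest value of $e_a$, or some $\varphi\in\Phi$ satisfies
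\[
e_a(A)=\max\{e_a(B):\varphi(B)\le\varphi(A)\}.
\]
\end{lemma}

\begin{proof}
Suppose not. Then there is a nonempty set $\mathcal B$ of instances, all with $e_a(B)>e_a(A)$, that contains for each $\varphi\in\Phi$ an instance with $\varphi(B)\le\varphi(A)$. The set
\[
\bS'=\bS_A\cup\bigcap_{B\in\mathcal B}\bS_B
\]
belongs to the lattice. Let $S'_b$ be its layers, which are sides of $H$. In the rest of the proof, $R$, $e_b$ and $S_b$ refer to the instance $A$. Lemmas~\ref{lem:tracks} and~\ref{lem:consistent} and the definition of the signature give four facts.
\begin{enumerate}
\item[(a)] For each track $\sigma$, the edge $\sigma(\bS')$ equals $\sigma(\bS_B)$ for some instance $B$.
\item[(b)] If the label of $\sigma$ is in $\Phi$, then $\sigma(\bS')=\sigma(\bS_A)$.
\item[(c)] We have $S_a\subseteq S_a'$, and the head of $e_a$ lies in $S'_a\setminus S_a$.
\item[(d)] An end of a port lies in $S'_a$ if and only if it lies in $S_a$.
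\end{enumerate}

For a side $Y$, let $\out(Y)$ and $\inn(Y)$ count the edges of $R$ with both ends in $\Lambda$ that leave $Y$ and enter $Y$, respectively. Summing conservation over $Y\cap\Lambda$ gives
\begin{align*}
\out(Y)-\inn(Y)=j\cdot[s\in\Lambda]
&+\#\{\text{rungs of $R$ entering $\Lambda$ with head in }Y\}\\
&-\#\{\text{ports of $R$ leaving $\Lambda$ with tail in }Y\}.
\end{align*}
The rung $e_a$ enters $\Lambda$. By (c) and (d), the right side is strictly larger for $S'_a$ than for $S_a$. Since $\inn(S_a)=0$ by Lemma~\ref{lem:tight}, we get $\out(S'_a)>\out(S_a)$. We now prove the opposite inequality, counting rungs and other edges separately. Let $e=(u,v)\in R$ have both ends in $\Lambda$ and leave $S'_a$.

\smallskip\noindent
\emph{Case 1: $e$ is a rung $e_b$.} We show that $e$ also leaves $S_a$. Since $v\notin S_a$, it is enough to show that $u\in S_a$. If $b<a$ and $b\prec a$, then $u\in S_b\subseteq S_a$.

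In the other cases, some copy of $e$ with tail $(u,a)$ leaves $\bS'$. If $b\ge a$, then $e\in D_a$ and this copy is $e^{a,a}$. If $b<a$ and $a\prec b$, then $e_b\in\Phi$, so (b) gives $v\notin S'_b$, and this copy is $e^{a,b}$. Let $\sigma$ be the track of the copy. As $e$ is a rung, (a) shows that the label of $\sigma$ is not ordinary. As $e$ has both ends in $\Lambda$, the label is in $\Phi$. By (b) the copy leaves $\bS_A$, so $u\in S_a$.

\smallskip\noindent
\emph{Case 2: $e$ is not a rung.} Then $e\in D_a$, and $e^{a,a}=\sigma(\bS')$ for some track $\sigma$. By (a), the signature assigns to $\sigma$ the pair $(a,a)$ and zones inside $\Lambda$. Its label is ordinary: otherwise (b) would make $e$ a failed edge or a rung of the instance $A$. Hence $\sigma(\bS_A)$ is the $(a,a)$-copy of an edge of $R$ that is not a rung, has both ends in $\Lambda$, and leaves $S_a$. Different edges $e$ give different tracks, and so different edges leaving $S_a$.

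\smallskip
The two cases give $\out(S'_a)\le\out(S_a)$, a contradiction.
\end{proof}

The lemma has a mirror image. Reverse all edges, the vertex order and $\preceq$, exchange the terminals, and complement all sides. Ports remain ports and rungs remain rungs. The tracks are reversed, and the facts used in the proof are preserved: Lemmas~\ref{lem:tracks}, \ref{lem:tight} and~\ref{lem:consistent}, and the signature. Consequently, either $e_a(A)$ is the smallest value of $e_a$, or
\[
e_a(A)=\min\{e_a(B):\varphi(B)\ge\varphi(A)\}
\]
for a variable $\varphi$ whose ends both lie in the zone of the tail of $e_a$ or in later zones.

Divide the instances into $O_k(1)$ \emph{classes} by recording, for every $a$ and for both versions of the lemma, which alternative holds and for which $\varphi$.

\begin{corollary}\label{cor:two}
Within a class, each $e_a$ is either constant, or is both a nondecreasing function of $f_i$ and a nondecreasing function of $f_{i'}$, for two fixed indices $i<i'$.
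\end{corollary}

\begin{proof}
By Lemma~\ref{lem:pin}, $e_a$ is constant or a nondecreasing function of some $\varphi\in\Phi$. If $\varphi$ is a symbol $e_b$, then its head lies in an earlier zone than the head of $e_a$, and we apply the lemma to $e_b$. This process ends. It shows that $e_a$ is constant or a nondecreasing function of some $f_i$ whose tail is in the zone of the head of $e_a$ or earlier. The mirror image gives $f_{i'}$, with its tail in the zone of the tail of $e_a$ or later. Since $e_a$ is a rung, $i<i'$.
\end{proof}

For a matching $\mathcal M$ on $\{1,\dots,\kappa\}$, put $P(\mathcal M)=\prod_{\{i,i'\}\in\mathcal M}\min(|I_i|,|I_{i'}|)$. Let $P$ be the maximum of $P(\mathcal M)$ over all matchings, including the empty one.

\begin{lemma}\label{lem:tuples}
Within a class, the tuple $(e_1,\dots,e_q)$ takes $O_k(P)$ values.
\end{lemma}

\begin{proof}
Form a multigraph on $\{1,\dots,\kappa\}$ with an edge $a$ joining $i$ and $i'$ for each nonconstant $e_a$, as in Corollary~\ref{cor:two}. For an edge $a$ at $i$ and an instance $A$, let $y_{i,a}(A)$ be the least value of $f_i(B)$ over the instances $B$ of the class with $e_a(B)=e_a(A)$. It depends on $A$ only through $e_a(A)$.

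For each non-isolated $i$, choose an edge $\pi(i)$ at $i$ that maximizes $y_{i,a}(A)$. For every edge $a$ at $i$ we then have
\[
y_{i,a}(A)\ \le\ y_{i,\pi(i)}(A)\ \le\ f_i(A).
\]
The function that gives $e_a$ in terms of $f_i$ is nondecreasing and equals $e_a(A)$ at both ends of this range. So it equals $e_a(A)$ in the middle as well. Fix one of the $O_k(1)$ possible maps $\pi$. Among instances with this map, $e_{\pi(i)}$ thus determines $e_a$ for every edge $a$ at $i$.

Draw an arrow from each non-isolated $i$ to the other end $i'$ of $\pi(i)$. Since $\pi(i)$ is an edge at $i'$, the value of $e_{\pi(i')}$ determines that of $e_{\pi(i)}$. Following arrows always leads to a cycle. Choose one vertex $i$ on each cycle. The rungs $e_{\pi(i)}$ of the chosen vertices determine the whole tuple.

The cycles are vertex-disjoint, so the chosen edges $\pi(i)$ form a matching. If $\pi(i)$ joins $i$ and $i'$, then $e_{\pi(i)}$ is a function of $f_i$ and also of $f_{i'}$. It therefore takes at most $\min(|I_i|,|I_{i'}|)$ values.
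\end{proof}

\subsection{Building and Counting the Flows}
\label{sec:count}

\begin{lemma}\label{lem:frameflows}
For each frame there are $\Ot(P)$ flows that include a maximum flow of $H-F$ for every $F$ with that frame.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tuples}, there are $\Ot(P)$ possibilities for the value $j$ together with the set $E^*$ of ports and rungs used by $R$. Fix one of them.

For each zone, form a network from the edges inside the zone and a new source and sink. For each edge of $E^*$ that enters the zone, add an edge from the source to its head. For each edge of $E^*$ that leaves the zone, add an edge from its tail to the sink. Add $j$ edges from the source to $s$ if $s$ is in the zone, and $j$ edges from $t$ to the sink if $t$ is in the zone. The source and the sink have the same degree $z=O_k(1)$. The restriction of $R$ shows that this network has a flow of value $z$ that avoids $F$.

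At most one failed edge lies inside the zone. Theorem~\ref{thm:single}, together with one maximum flow for the case that none does, gives at most $2z+2$ flows. One of them has value $z$ and avoids $F$.

Combine $E^*$ with one listed flow of full value from each zone, in all $O_k(1)$ ways. Each combination is a flow of value $j$ in $H$. Since $E^*\subseteq R$ avoids $F$, some combination avoids $F$.
\end{proof}

It remains to sum $P$ over all frames. This is where the exponent $\half$ appears.

\begin{lemma}\label{lem:sum}
The sum of $P$ over all frames of $\kappa$ failures is at most $(\log_2N)^{\kappa-1}N^{\lfloor\kappa/2\rfloor}$.
\end{lemma}

\begin{proof}
The \emph{pattern} of a frame records, for each $i<\kappa$, the level of the smallest dyadic interval that contains $I_i$ and $I_{i+1}$. There are at most $(\log_2N)^{\kappa-1}$ patterns. Call a dyadic interval \emph{crowded} if it contains the tails of at least two failures. The pattern determines which groups of failures share a crowded interval at each level. It therefore determines the level $h_i$ of $I_i$, and hence $P$. Failure $i$ lies in a crowded interval of level $h$ exactly when $h<h_i$.

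Fix a pattern, and let $c_h$ be the number of crowded intervals of level $h$. Reveal the frame level by level. If the group in a crowded interval splits, the pattern says which failures go to each half. If it does not split, there are two choices for the half that it moves to. So at most $2^{\sum_hc_h}$ frames have this pattern, where $0\le h<\log_2N$.

Let $\mathcal M$ be a matching that attains $P$. Let $p_h$ be the number of its pairs $\{i,i'\}$ with $\max(h_i,h_{i'})\le h$. Since $\min(|I_i|,|I_{i'}|)=N/2^{\max(h_i,h_{i'})}$, we have $P=2^{\sum_hp_h}$.

At level $h$, the $c_h$ crowded groups and these $p_h$ pairs are disjoint sets of failures, each of size at least two. Thus $c_h+p_h\le\lfloor\kappa/2\rfloor$. The pattern therefore contributes at most $2^{\sum_h(c_h+p_h)}\le N^{\lfloor\kappa/2\rfloor}$.
\end{proof}

Take the flows of Lemma~\ref{lem:frameflows} for all frames and all $\kappa\le k$. By Lemma~\ref{lem:sum} and $N=O_k(n)$, there are $\Ot(n^{\half})$ of them. This proves Proposition~\ref{prop:small}, and with it Theorem~\ref{thm:upper}.

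\section{Open Problems}
\label{sec:open}

The logarithmic factors in Theorem~\ref{thm:upper} are unnecessary for $k\le2$, by Table~\ref{tab:results}. Can they be removed for every $k$? The hidden dependence on $k$ is also very large, and we do not know its true order.

For $\lambda>1$, our lower bound relies on parallel edges, which the model of~\cite{ACPPS25} allows. Subdividing them gives simple graphs that need $\Omega_k(\lambda^{\lceil k/2\rceil}n^{\half})$ flows, when $n$ is at least a sufficiently large multiple of $\lambda$. The exponent of $n$ is thus settled for simple graphs too, but the exponent of $\lambda$ is not.

Finally, one can ask for a single-source version. Is there always a family of $\Ot(n^{\half})$ trees rooted at $s$ such that every vertex still reachable after $k$ failures has an intact path in one of them?

\appendix

\section{Omitted Proofs}
\label{app:proofs}

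\subsection{Proof of Lemma~\ref{lem:trim}}

If $S$ is reduced, each edge of $\delta(S)$ lies on an $(s,t)$-path that uses no other edge of $\delta(S)$. So $\delta(S)$ is a minimal cut. Conversely, let $Z$ be a minimal cut, and let $S$ be the set reachable from $s$ once $Z$ is deleted. Then $\delta(S)\subseteq Z$, so $\delta(S)=Z$. Each edge of $Z$ lies on an $(s,t)$-path that meets $Z$ only once, and this path cannot return to $S$. So $S$ is reduced.

Now let $X$ be a side. Since $s\notin T(X)$ and $t\in T(X)$, the set $\trim X$ is a side. An edge $(u,v)$ that leaves it has $v\in T(X)$, so $v$ reaches $t$ inside $T(X)$. This shows that $\trim X$ is reduced and that $v\notin X$. Also $u\in X$, since otherwise $u\in T(X)$. Hence $(u,v)\in\delta(X)$.

Enlarging $X$ shrinks $T(X)$, and so enlarges $\trim X$. If $S$ is reduced, then $T(S)$ avoids $S$ and contains all heads of $\delta(S)$, so $\trim S=S$. \qed

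\subsection{Proof of Lemma~\ref{lem:tracks}}

Add an edge of infinite capacity from $u$ to $v\neq u$ whenever every member of $\cL$ that contains $u$ also contains $v$. No added edge leaves a member of $\cL$.

Conversely, let $Y$ be a side that no added edge leaves, and let $u\in Y$. Some member contains $u$, since otherwise the edge $(u,t)$ would have been added. The intersection of all members containing $u$ is a member contained in $Y$. So $Y$ is a union of members, and $Y\in\cL$.

The enlarged graph therefore has minimum cut $\ell$. It contains $\ell$ simple $(s,t)$-paths that share no original edge. Each $X\in\cL$ is left by exactly $\ell$ edges, all of them original. So each path leaves $X$ exactly once and never returns. The original edges of each path, taken in order, form a track. \qed

\section{Lower Bound Results}
\label{app:lower}

We prove Theorem~\ref{thm:lower}. The construction thickens the two-failure example of~\cite{ACPPS25} with parallel edges, and places several copies in series.

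Let $b=\lceil(\lambda+1)/2\rceil$ and $b'=\lfloor(\lambda+1)/2\rfloor$, so that $b+b'=\lambda+1$ and $bb'\ge\lambda^2/4$. A \emph{ladder} of length $\nu$ has vertices $x_0,\dots,x_{\nu+1}$ and $y_0,\dots,y_{\nu+1}$, with entry $x_0=y_0$ and exit $x_{\nu+1}=y_{\nu+1}$. For $0\le i\le\nu$ it has $b$ parallel edges from $x_i$ to $x_{i+1}$, and $b'$ parallel edges from $y_i$ to $y_{i+1}$. For $1\le i\le\nu$ it has one edge from $x_i$ to $y_i$.

Choose $1\le i\le\nu$. Delete one edge from $x_i$ to $x_{i+1}$ and one edge from $y_{i-1}$ to $y_i$. There are $bb'\nu$ such choices. The ladder can still carry $\lambda$ units: send $b$ units along the upper rail to $x_i$, send $b'-1$ units along the lower rail to $y_i$, and move one unit from $x_i$ to $y_i$.

Exactly $\lambda$ surviving edges leave $\{x_0,\dots,x_i,y_1,\dots,y_{i-1}\}$, so every flow of value $\lambda$ uses all of them. Such a flow carries $b$ units into $x_i$, and $b-1$ units from $x_i$ to $x_{i+1}$. The flow along the upper rail never increases, so the flow determines $i$. It also determines the two deleted edges, which are the only unused edges of their bundles. Thus no flow of value $\lambda$ serves two different choices.

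Let $p=\half$. Place in series a bundle of $\lambda$ parallel edges out of $s$, then $p$ ladders, and then a bundle of $\lambda+1$ parallel edges into $t$. This graph is acyclic, has maximum flow $\lambda$, and has $p(2\nu+1)+3$ vertices. If $p\ge1$, take $\nu\geq1$ as large as possible subject to having at most $n$ vertices, so that $\nu=\Omega(n/k)$. Pad with isolated vertices.

Delete a pair of edges from each ladder as above. If $k$ is odd, also delete one edge of the last bundle. The maximum flow remains $\lambda$, and every maximum flow determines all $k$ deleted edges. A $k$-fault-tolerant family therefore contains at least
\[
(bb'\nu)^{p}(\lambda+1)^{k-2p}=\Omega_k\big(\lambda^kn^{\half}\big)
\]
flows. \qed

\end{document}
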